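\documentclass[10pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp Duality of Modulus by Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the sharp lower bound of Eriksson-Bique and Poggi-Corradini for the product of the moduli of connecting curves and separating surfaces in a compact metric space of finite Hausdorff measure. The proof uses no Sobolev functions, no Lipschitz approximation and no compactness theorem for curves. Instead, a class of piecewise Lipschitz functions defines a distance that has midpoints, and repeated bisection produces the one curve that is needed. The endpoint exponents are covered by the same argument.
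\end{abstract}

\maketitle

\section{Introduction}

Duality of modulus expresses the principle that if few curves join two sets, then many surfaces separate them. The model case, due to Ahlfors and Beurling \cite{AB}, is a planar quadrilateral, where the $2$-moduli of the two families of curves joining opposite sides have product one. There are versions in $\R^n$ \cite{Zi,AO} and in doubling metric spaces with a Poincar\'e inequality \cite{JL,LR}.

Interest in spaces without such regularity comes from Rajala's uniformization theorem for metric surfaces \cite{Ra}, whose hypotheses include a two-sided bound for this product. Rajala and Romney \cite{RR} proved that the lower bound is always satisfied, and conjectured its best constant. Eriksson-Bique and Poggi-Corradini \cite{EP} confirmed the conjecture through a theorem valid in every dimension. Our aim is to give a simpler proof of their theorem.

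Let $E,F$ be disjoint non-empty compact subsets of a compact metric space $X$, and let $N\ge1$ be real. We write $\Gamma(E,F)$ for the set of curves in $X$ from $E$ to $F$. We write $\Sigma_H(E,F)$ for the set of those measures $\cH^{N-1}|_{\partial U}$ that are finite, where $U$ is open, $E\subset U$ and $F\subset{\rm int}(X\setminus U)$. Moduli are taken with respect to $\cH^N$, and $v_k:=\pi^{k/2}/\Gamma(\frac k2+1)$ for $k\ge0$.

\begin{theorem}[{\cite[Theorem 1.1]{EP}}]\label{thm:main}
Let $X$ be a compact metric space with $\cH^N(X)<\infty$, where $N\ge1$, and let $E,F\subset X$ be disjoint non-empty compact sets. Let $p,q\in(1,\infty)$ satisfy $p^{-1}+q^{-1}=1$. If $\Mod_p\Gamma(E,F)>0$, then
\begin{equation}\label{eq:main}
(\Mod_p\Gamma(E,F))^{1/p}\,(\Mod_q\Sigma_H(E,F))^{1/q}\ge\frac{v_N}{2v_{N-1}}.
\end{equation}
If $\Mod_p\Gamma(E,F)=0$, then $\Mod_q\Sigma_H(E,F)=\infty$.
\end{theorem}

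In \cite{EP} the sets $E$ and $F$ are assumed to be connected, which we will not need. The conjecture of Rajala and Romney is the case $p=2$ of the following consequence.

\begin{corollary}[{\cite[Corollary 1.2]{EP}}]\label{cor:plane}
Let $Q$ be a metric space homeomorphic to $[0,1]^2$ with $\cH^2(Q)<\infty$, and let $S_1,\dots,S_4$ be its sides in cyclic order. For $p,q$ as above,
\[
(\Mod_p\Gamma(S_1,S_3))^{1/p}\,(\Mod_q\Gamma(S_2,S_4))^{1/q}\ge\frac\pi4.
\]
\end{corollary}

\noindent\textbf{Sharpness:} For the unit square with the $\ell^\infty$-distance, both moduli equal $\pi/4$; see \cite[Example 2.2]{Ra} and \cite[Section 1]{EP}.

\medskip

We obtain Theorem \ref{thm:main} by applying H\"older's inequality to a statement in which no exponent appears.

\begin{theorem}\label{thm:pairing}
Let $X,N,E,F$ be as in Theorem \ref{thm:main}. If $g$ is admissible for $\Gamma(E,F)$, and $\rho$ is admissible for $\Sigma_H(E,F)$ and $\cH^N$-integrable, then
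\[
\int_X g\rho\,d\cH^N\ge\frac{v_N}{2v_{N-1}}.
\]
\end{theorem}

As in \cite{EP}, we enlarge $g$ to a lower semicontinuous function, take level sets as separating surfaces, and get the constant from Eilenberg's inequality. The difficulty is to find the function whose level sets are to be used. It is not enough that it have $g$ as an upper gradient, since the corresponding coarea inequality can fail even for Lipschitz functions \cite{EIR}. In \cite{EP}, a Newtonian function is built from $g$ and then replaced by a sequence of Lipschitz functions, defined through discrete chains and continuous approximations of the gradient, following \cite{Er}. To recover the boundary values, the chains are interpolated to curves in $\ell_\infty$, the weights are extended to that space, and a limit is taken using the Arzel\`a--Ascoli theorem and lower semicontinuity of line integrals. This discretization was developed further in \cite{EP2}. For surfaces and $p=2$, the sharp bound also follows from the uniformization theorem of Ntalampekos and Romney \cite{NR}.

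Our proof dispenses with the approximation altogether. Given a weight $h\ge g$, we consider all continuous functions that are piecewise Lipschitz with constants at most $h$, and let $D(E,F)$ be the supremum of the gaps that they create between $E$ and $F$. The proof then reads
\[
1\le\int_\gamma h\,ds\le D(E,F)\le\frac{2v_{N-1}}{v_N}\int_X h\rho\,d\cH^N.
\]
The last inequality is Eilenberg's, applied on each piece. The curve $\gamma\in\Gamma(E,F)$ comes from repeated bisection: $D$ has midpoints because two piecewise Lipschitz functions can be pasted together.

The idea of this last step is borrowed from another subject. Sturm \cite{Stu} and Stollmann \cite{Sto} used locality of a class of functions to show that the intrinsic distance of a Dirichlet form is a length distance, and the passage from midpoints to curves goes back to Menger \cite{Me}. Dual formulas for weighted length distances, close to Lemma \ref{lem:curve} below, appear in the work of Savar\'e \cite[Section 4.2]{Sa}. Our contribution is to apply this idea to duality of modulus, with a class of functions for which both pasting and the coarea inequality are immediate. None of these results is assumed below.

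\section{Preliminaries}\label{sec:prelim}

From now on $X,N,E,F$ are as in Theorem \ref{thm:main}, the metric is $d$, balls are open, and $0\cdot\infty=0$. For $k\ge0$ put $c_k:=2^{-k}v_k$ and $\cH^k:=\lim_{\delta\to0}\cH^k_\delta$, where $\cH^k_\delta(A)$ is the infimum of $c_k\sum_i(\diam T_i)^k$ over all countable covers of $A$ by non-empty sets of diameter less than $\delta$. We take $0^0=1$, so that $\cH^0$ is counting measure. Set
\[
C_N:=\frac{c_{N-1}}{c_N}=\frac{2v_{N-1}}{v_N}.
\]

A Borel function $f:X\to[0,\infty]$ is \emph{admissible} for a family of curves if $\int_\gamma f\,ds\ge1$ for each rectifiable member $\gamma$, and for a family of measures if $\int f\,d\sigma\ge1$ for each member $\sigma$. In both cases, $\Mod_p$ is the infimum of $\int_X f^p\,d\cH^N$ over admissible $f$, with $\inf\emptyset=\infty$. Along a Lipschitz curve $\gamma:[0,1]\to X$ the line integral is given by the usual formula
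\begin{equation}\label{eq:speed}
\int_\gamma f\,ds=\int_0^1 f(\gamma(t))\,|\gamma'|(t)\,dt,
\qquad
|\gamma'|(t):=\lim_{s\to t}\frac{d(\gamma(s),\gamma(t))}{|s-t|},
\end{equation}
where the limit exists for almost every $t$; see \cite[Chapters 4 and 5]{HKST}.

We need two classical lemmas, whose short proofs we include. Both use the fact that a Borel function with values in $[0,\infty]$, being an increasing limit of simple functions, is a countable sum
\begin{equation}\label{eq:sum}
\sum_{i\ge1}a_i\one_{A_i},\qquad 0<a_i<\infty,\quad A_i\text{ Borel}.
\end{equation}

\begin{lemma}[Vitali--Carath\'eodory]\label{lem:vc}
Let $\mu$ be a finite Borel measure on $X$, let $g:X\to[0,\infty]$ be Borel, and let $\epsilon>0$. There is a lower semicontinuous $h\ge g+\epsilon$ with $\int h\,d\mu\le\int g\,d\mu+\epsilon(\mu(X)+1)$.
\end{lemma}

\begin{proof}
Write $g$ in the form \eqref{eq:sum}. By outer regularity there are open sets $G_i\supset A_i$ with $a_i\mu(G_i\setminus A_i)\le2^{-i}\epsilon$. Take $h=\epsilon+\sum_ia_i\one_{G_i}$.
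\end{proof}

For $\psi:\R\to[0,\infty]$, the upper integral $\int^*\psi\,dt$ is the infimum of the integrals of the Borel majorants of $\psi$. It is countably subadditive, and if it is finite then $\psi<\infty$ almost everywhere. The next lemma is the elementary real-valued case of \cite[2.10.25]{Fe}.

\begin{lemma}[Eilenberg]\label{lem:eil}
Let $A\subset X$ be Borel, let $u:A\to\R$ be $L$-Lipschitz, and let $\rho:A\to[0,\infty]$ be Borel. Then
\[
\int^*\!\!\int_{u^{-1}(t)}\rho\,d\cH^{N-1}\,dt\le C_NL\int_A\rho\,d\cH^N.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sum} and subadditivity, it suffices to treat $\rho=1$. Given an integer $m\ge1$, cover $A$ by non-empty sets $T_i\subset A$ of diameter less than $1/m$ with $c_N\sum_i(\diam T_i)^N\le\cH^N(A)+1/m$. Each $u(T_i)$ lies in a closed interval $I_i$ of length $L\diam T_i$. The sets $T_i$ with $t\in I_i$ cover $u^{-1}(t)$, so
\[
\cH^{N-1}_{1/m}(u^{-1}(t))\le\varphi_m(t):=c_{N-1}\sum_i(\diam T_i)^{N-1}\one_{I_i}(t).
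\]
Thus $\cH^{N-1}(u^{-1}(t))\le\liminf_m\varphi_m(t)$, while $\int\varphi_m\,dt\le C_NL(\cH^N(A)+1/m)$. Apply Fatou's lemma.
\end{proof}

\section{Bisection}\label{sec:bisection}

In this section we fix $\epsilon>0$ and a lower semicontinuous function $h:X\to[\epsilon,\infty]$. The measure $\cH^N$ plays no role.

\begin{definition}\label{def:class}
Let $\cL$ be the class of continuous functions $u:X\to\R$ for which there are a finite Borel partition $X=A_1\cup\dots\cup A_n$ and numbers $L_j\in[0,\infty)$ such that $u|_{A_j}$ is $L_j$-Lipschitz and $L_j\le h$ on $A_j$. For non-empty compact sets $A,B\subset X$, put
\[
D(A,B):=\sup_{u\in\cL}\Big(\min_Bu-\max_Au\Big)\in[0,\infty].
\]
\end{definition}

We identify points with singletons. The class $\cL$ has the following properties.

\begin{enumerate}
\item[(a)] It contains the constants, and if $u\in\cL$ and $c\in\R$, then $c\pm u\in\cL$. In particular, $D$ is symmetric and $|u(x)-u(y)|\le D(x,y)$ for $u\in\cL$.
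\item[(b)] If $w$ is continuous and agrees at each point with one of $u_1,u_2\in\cL$, then $w\in\cL$: use the pieces of $u_1$ on $\{w=u_1\}$, and those of $u_2$ on the complement. In particular, $\cL$ is closed under finite maxima and minima.
\item[(c)] It contains $\epsilon\,d(\cdot,A)$, with $X$ as the only piece. Hence $\epsilon\,d(A,B)\le D(A,B)$.
\item[(d)] If $0\le\lambda<h(x)$, then it contains $\lambda\min\{d(\cdot,x),r\}$ for some $r>0$. Indeed, by lower semicontinuity $h>\lambda$ on some ball $B(x,r)$, and the function is constant outside that ball.
\end{enumerate}

The heart of the proof is that $D$ has midpoints.

\begin{lemma}\label{lem:mid}
If $D(A,B)\le2r<\infty$, then there is $z\in X$ with $D(A,z)\le r$ and $D(B,z)\le r$.
\end{lemma}

\begin{proof}
Suppose not. By (a), for each $z\in X$ there is $f_z\in\cL$ such that $f_z(z)>r$, and either $f_z\le0$ on $A$ or $f_z\le0$ on $B$. Choose finitely many of these functions so that the open sets $\{f_z>r\}$ cover $X$. Let $u$ be the maximum of $0$ and the chosen functions that are non-positive on $A$, and let $v$ be the maximum of $0$ and the other chosen functions. Then $u,v\in\cL$, and
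\[
u|_A=0,\qquad v|_B=0,\qquad s:=\min_X\max\{u,v\}>r\ge0.
\]
Consider the continuous function
\[
w:=\min\{u,s\}-\min\{v,s\}.
\]
At every point, at least one of the two minima equals $s$. So $w$ agrees at each point with $s-\min\{v,s\}$ or with $\min\{u,s\}-s$, and $w\in\cL$ by (a) and (b). On $A$ we have $u=0$, hence $v\ge s$ and $w=-s$. In the same way $w=s$ on $B$. This gives $D(A,B)\ge2s>2r$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:curve}
If $\ell:=D(E,F)<\infty$, then there is a Lipschitz curve $\gamma\in\Gamma(E,F)$ with $\int_\gamma h\,ds\le\ell$.
\end{lemma}

\begin{proof}
Start with $K_0=E$ and $K_1=F$. Applying Lemma \ref{lem:mid} repeatedly between neighbors, we obtain a singleton $K_t=\{\gamma(t)\}$ for each dyadic rational $t\in(0,1)$, such that
\begin{equation}\label{eq:dyadic}
D\big(K_{j2^{-k}},K_{(j+1)2^{-k}}\big)\le2^{-k}\ell\qquad(k\ge0,\ 0\le j<2^k).
\end{equation}
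Summing the increments of $u$ over consecutive points of one generation gives
\begin{equation}\label{eq:lip}
|u(\gamma(s))-u(\gamma(t))|\le\ell\,|s-t|\qquad\text{for every }u\in\cL
\end{equation}
and all dyadic $s,t\in(0,1)$. The choice $u=\epsilon\,d(\cdot,\gamma(t))$ shows that $\gamma$ is $(\ell/\epsilon)$-Lipschitz. It therefore extends to a Lipschitz curve on $[0,1]$, and \eqref{eq:lip} persists by continuity. By (c) and \eqref{eq:dyadic} we have $\epsilon\,d(E,\gamma(2^{-k}))\le2^{-k}\ell$ for $k\ge1$, so $\gamma(0)\in E$. Likewise $\gamma(1)\in F$.

Let $t$ be a point where $|\gamma'|(t)$ exists, and let $0\le\lambda<h(\gamma(t))$. Applying \eqref{eq:lip} to the function in (d), with $x=\gamma(t)$, we get $\lambda\,d(\gamma(s),\gamma(t))\le\ell|s-t|$ for $s$ near $t$. Hence $\lambda|\gamma'|(t)\le\ell$, and letting $\lambda\uparrow h(\gamma(t))$ gives $h(\gamma(t))|\gamma'|(t)\le\ell$. The claim now follows from \eqref{eq:speed}.
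\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:pairing}]
The measure $d\mu:=\rho\,d\cH^N$ is finite, and we may assume that $\int g\,d\mu<\infty$. Fix $\epsilon>0$, take $h$ from Lemma \ref{lem:vc}, and form $\cL$ and $D$ with this $h$.

Let $u\in\cL$, with pieces $A_j$ and constants $L_j$. If $\max_Eu<t<\min_Fu$, then the open set $U=\{u<t\}$ satisfies
\[
E\subset U,\qquad F\subset\{u>t\}\subset{\rm int}(X\setminus U),\qquad\partial U\subset u^{-1}(t).
\]
Lemma \ref{lem:eil}, applied on each piece with weight $1$, shows that $\cH^{N-1}(u^{-1}(t))<\infty$ for almost every $t$. So for almost every $t$ in the above range, $\cH^{N-1}|_{\partial U}$ belongs to $\Sigma_H(E,F)$, and hence $\int_{u^{-1}(t)}\rho\,d\cH^{N-1}\ge1$. The same lemma with weight $\rho$ now gives
\[
\min_Fu-\max_Eu\le\int^*\!\!\int_{u^{-1}(t)}\rho\,d\cH^{N-1}\,dt\le C_N\sum_jL_j\,\mu(A_j)\le C_N\int h\,d\mu.
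\]
Thus $D(E,F)\le C_N\int h\,d\mu<\infty$. For the curve $\gamma$ of Lemma \ref{lem:curve}, admissibility of $g$ yields
\[
1\le\int_\gamma g\,ds\le\int_\gamma h\,ds\le D(E,F)\le C_N\Big(\int_Xg\rho\,d\cH^N+\epsilon(\mu(X)+1)\Big).
\]
Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both assertions hold if $\Mod_q\Sigma_H(E,F)=\infty$, so suppose that this modulus is finite. The modulus $\Mod_p\Gamma(E,F)$ is finite too, as the constant $1/d(E,F)$ shows. Let $g\in L^p$ be admissible for $\Gamma(E,F)$ and let $\rho\in L^q$ be admissible for $\Sigma_H(E,F)$. Since $\cH^N(X)<\infty$, the function $\rho$ is integrable. By H\"older's inequality and Theorem \ref{thm:pairing},
\[
\|g\|_{L^p}\|\rho\|_{L^q}\ge\int_Xg\rho\,d\cH^N\ge\frac{v_N}{2v_{N-1}}.
\]
Passing to the two infima gives \eqref{eq:main}. It also shows that $\Mod_p\Gamma(E,F)>0$ in this case, which proves the second assertion.
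\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
This deduction is the one in \cite{EP}, and uses two classical facts. First, a compact subset of $Q$ that meets every curve from $S_1$ to $S_3$ contains a continuum meeting $S_2$ and $S_4$; see \cite{Ne}. Second, any two distinct points of a continuum of finite $\cH^1$-measure are joined within it by an injective rectifiable curve \cite[Section 4.4]{AT}.

Consequently, whenever $U$ defines a measure $\cH^1|_{\partial U}\in\Sigma_H(S_1,S_3)$, the set $\partial U$ contains an injective rectifiable curve $\gamma\in\Gamma(S_2,S_4)$, and $\int_{\partial U}\rho\,d\cH^1\ge\int_\gamma\rho\,ds$ for all Borel $\rho\ge0$. Hence $\Mod_q\Sigma_H(S_1,S_3)\le\Mod_q\Gamma(S_2,S_4)<\infty$. Apply Theorem \ref{thm:main} with $X=Q$ and $N=2$, where $v_2/(2v_1)=\pi/4$.
\end{proof}

\noindent\textbf{Endpoint exponents:} The case $p=1$ is left as a question at the end of \cite{EP}, where it is expected to hold once the dual modulus is suitably interpreted. If $(\Mod_\infty)^{1/\infty}$ is read as the infimum of the $L^\infty$-norms of admissible functions, then the proof of Theorem \ref{thm:main} above applies without change to $(p,q)=(1,\infty)$ and $(p,q)=(\infty,1)$.

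\end{document}
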